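\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\dom}{dom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Str}{\mathbf{Str}}
\newcommand{\one}{\mathbf{1}}

\title{Kramers Doubling of Particle-Soliton Multiplets\\ from Non-Invertible Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Particles and solitons of a massive $(1+1)d$ quantum field theory with fusion category symmetry form multiplets of the strip algebra. We show that in a relativistic theory the degeneracy is often twice as large as this algebra requires: a multiplet whose Frobenius-Schur indicator in the dual category is $-1$ occurs an even number of times at every mass. The proof uses positivity of the energy and the locality of operators supported in a wedge, and applies to any unitary fusion category and any pattern of symmetry breaking. We also prove a converse. Every finite spectrum that obeys this rule and contains its antiparticles is realized by a wedge-local model, so no further degeneracy follows from these principles. For example, the two symmetries with Ising fusion rules have the same vacua and the same quivers, but the minimal soliton degeneracy is fourfold for one and eightfold for the other. For the broken Verlinde lines of $SU(2)_k$, the $2k$-fold degeneracy familiar from minimal models becomes $4k$-fold, with or without $SU(2)$ symmetry.
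\end{abstract}

\section{Introduction}\label{sec:intro}

Symmetry produces degeneracies in two ways. A unitary symmetry gathers states into irreducible representations. An antiunitary symmetry can then force some of these representations to appear in pairs, as in the theorem of Kramers \cite{Dyson}. Since every relativistic quantum field theory (QFT) has the antiunitary symmetry CPT, both mechanisms bear on its particle spectrum. The goal of this work is to determine what the second one implies when the internal symmetry is non-invertible.

Our setting is a unitary, bosonic, massive QFT in $(1+1)d$ whose topological lines form a fusion category $\cC$ \cite{BT,CLSWY}. Its vacua are the simple objects of a $\cC$-module category $\cM$, and its Hilbert space on $\R$ splits into sectors $\cH_{m,n}$ labelled by the vacua at $-\infty$ and $+\infty$. C\'ordova, Garc\'ia-Sep\'ulveda and Holfester \cite{CGH} discovered that lines stretched across space relate these sectors and can force particles and solitons to have equal masses. Such operators span the strip algebra, whose irreducible representations are labelled by the simple objects $\alpha$ of the dual category $\cD=\cC^*_\cM$ \cite{CHO,CCK,KK}. This representation theory has since been applied to two-dimensional QCD \cite{QCD}, extended to fermionic theories \cite{superstrip}, and tested numerically \cite{Chen}.

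It is natural to ask which lists of multiplets can be the spectrum of a QFT. Two conditions are known: each multiplet is accompanied by its antiparticles, and in the absence of one-form symmetry the stable solitons must connect all the vacua \cite{QCD}. We will find a third. Let $q_\alpha(\mu)$ be the number of multiplets of type $\alpha$ and mass $\mu$, and let $\nu_\alpha\in\{1,0,-1\}$ be the Frobenius-Schur indicator of $\alpha$ in $\cD$. Our main result is that
\begin{equation}\label{eq:main}
q_{\bar\alpha}(\mu)=q_\alpha(\mu),\qquad\qquad q_\alpha(\mu)\in 2\Z\quad\text{if}\quad\nu_\alpha=-1 .
\end{equation}
The second statement is the new one. We prove it from three assumptions stated in Section \ref{sec:assumptions} (Theorem \ref{thm:doubling}). We also prove that these assumptions place no other constraint on a finite spectrum (Theorem \ref{thm:converse}).

As a first illustration, consider lines $\one,\eta,N$ with the fusion rules
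\begin{equation}\label{eq:ising}
\eta\otimes\eta=\one,\qquad \eta\otimes N=N\otimes\eta=N,\qquad N\otimes N=\one+\eta .
\end{equation}
A gapped phase with this symmetry has three vacua, labelled by the three lines. It was shown in \cite{CGH} that it contains a degenerate quartet of solitons, with one member in each of
\begin{equation}\label{eq:quartet}
\cH_{\one,N},\qquad \cH_{N,\one},\qquad \cH_{\eta,N},\qquad \cH_{N,\eta}.
\end{equation}
There are two unitary fusion categories with the rules \eqref{eq:ising}, distinguished by the sign $\nu_N$, and the quartet is an irreducible multiplet for both. The sign $+1$ occurs in the Tricritical Ising model deformed by $\phi_{1,3}$, which has exactly four solitons \cite{Zam}. The sign $-1$ occurs in the $SU(2)_2$ Wess-Zumino-Witten (WZW) model deformed by $J^a\bar J^a$, which has eight \cite{ABL}. The extra factor of two is usually attributed to $SU(2)$, under which the solitons are doublets. According to \eqref{eq:main}, it survives any deformation that preserves the lines, even one that breaks $SU(2)$ completely. With $\nu_N=-1$, a single quartet is impossible.

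For invertible symmetries, special cases of \eqref{eq:main} are well known. For an unbroken group it is the theorem of Carruthers that a pseudoreal multiplet of bosons cannot be its own antiparticle multiplet \cite{Carruthers}, which Doplicher, Haag and Roberts extended to localized charges with permutation statistics \cite{DHR}. For a broken anomalous $\Z_2$ it is the Kramers degeneracy of kinks found in \cite{HKT,COSY}. A relation between the indicator of a duality line and a time-reversal anomaly on that line is discussed in \cite{CHZ}. To our knowledge the rule for general $(\cC,\cM)$ and its converse have not appeared before; negative indicators were explicitly set aside in the analysis of kink multiplets in \cite{CCK}.

Our method also has antecedents. Modular theory and Borchers' theorem \cite{Borchers} were used to construct conjugate sectors in \cite{GL} and antisolitons in \cite{Schlingemann}; see \cite{Rehren} for CPT in soliton sectors. Actions of weak Hopf algebras on operator algebras were developed in \cite{NSW}, and their indicators in \cite{FGSV}. What we add is the action of the modular conjugation on the strip algebra, and the count of states that follows from it.

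In Section \ref{sec:general} we derive \eqref{eq:main}. The essential observation is that taking the adjoint of a soliton-creating operator exchanges the two ends of a stretched line. In Section \ref{sec:examples} we apply the result to flows from minimal models and WZW models, and compare it with the known results for groups. The models that establish the converse are built in Appendix \ref{app:models}.

\section{Multiplets, Reflections, and Degeneracies}\label{sec:general}

In Section \ref{sec:background} we fix notation for multiplets and their indicators. In Section \ref{sec:open} we introduce two operations, the reflection of a multiplet and the lasso of an operator. These are purely algebraic. In Section \ref{sec:massive} we combine them with locality to constrain the spectrum.

\subsection{Algebraic Background}\label{sec:background}

\subsubsection{Lines and Vacua}

Let $\cC$ be a unitary fusion category and $\cM$ an indecomposable unitary left module category. The dual category $\cD$ acts on $\cM$ from the right. When $\cC$ is fully broken, $\cM=\cD=\cC$. We write $a$ for a simple line of $\cC$, $m,n,l$ for simple objects of $\cM$, $\alpha$ for a simple object of $\cD$, and $X,Y$ for arbitrary objects of $\cD$. We omit associators and the symbol $\otimes$ between objects. Fusion multiplicities are arbitrary throughout.

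The three categories fit into a single unitary multifusion category, to which the standard theory of conjugates applies \cite{LR}. Each object $X$ has a conjugate $\bar X$ and a standard pair $r\in\Hom(\one,X\bar X)$, $r'\in\Hom(\one,\bar XX)$ with
\begin{equation}\label{eq:zigzag}
(r^\dagger\otimes 1_X)(1_X\otimes r')=1_X,\qquad (r'^\dagger\otimes 1_{\bar X})(1_{\bar X}\otimes r)=1_{\bar X}.
\end{equation}
For a simple object, standard means that $r$ and $r'$ have equal norms, and for a direct sum one adds the pairs of the summands. Closing a strand with these morphisms defines left and right partial traces. Closing all strands defines a positive, cyclic trace $\tr$, which is unchanged by first taking a partial trace. We set $d_m=\tr 1_m>0$.

For each line $a$, choose an orthonormal basis of every junction space $\Hom(m',am)$, with inner product defined by $v^\dagger w=\langle v,w\rangle 1_{m'}$. Let $V_a$ be the union of these bases. For $v\in V_a$ we write $v_-=m$ and $v_+=m'$ for the vacua before and after the junction, and define
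\begin{equation}
\kappa_v=\frac{d_{v_-}}{d_{v_+}} .
\end{equation}
Completeness of the basis reads $\sum_{v:\,v_-=m}vv^\dagger=1_{am}$.

\subsubsection{Multiplets}

To an object $X$ of $\cD$ we associate the Hilbert space
\begin{equation}
R_X=\bigoplus_{m,n}\Hom(n,mX),\qquad \langle\phi,\psi\rangle=\tr(\phi^\dagger\psi).
\end{equation}
The summand $(m,n)$ consists of states with vacuum $m$ on the left and $n$ on the right. We denote the projectors onto these labels by $\Pi^L_m$ and $\Pi^R_n$. The quiver of $X$ has one arrow from $m$ to $n$ for each basis vector of this summand.

A line $a$ stretched across space, with junctions $v,w\in V_a$ at its left and right ends, acts as
\begin{equation}\label{eq:L}
L(v,w)\,\psi=(v^\dagger\otimes 1_X)(1_a\otimes\psi)\,w,\qquad \psi\in\Hom(w_-,v_-X).
\end{equation}
It maps the sector $(v_-,w_-)$ to $(v_+,w_+)$ and annihilates all other sectors. The span of these operators, over all $a$, is the strip algebra $\Str$. We use the following result \cite{KK,CHO}: $\Str$ is a $C^*$-algebra, and the $R_\alpha$ are its inequivalent irreducible representations, so that\footnote{Other conventions for the inner product amount to rescaling the $L(v,w)$ by ratios of quantum dimensions. This changes neither the algebra nor its multiplets. Ours treats the two ends of the line symmetrically.}
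\begin{equation}\label{eq:Str}
\Str\cong\bigoplus_\alpha\End(R_\alpha).
\end{equation}

\subsubsection{Indicators}

If $\bar\alpha\not\cong\alpha$ we set $\nu_\alpha=0$. Otherwise we choose $\bar\alpha=\alpha$. Then $r$ and $r'$ lie in the same one-dimensional space and have the same norm, so $r'=\nu_\alpha r$ for a phase $\nu_\alpha$. The two equations \eqref{eq:zigzag} give
\begin{equation}\label{eq:FS}
(r^\dagger\otimes 1_\alpha)(1_\alpha\otimes r)=\nu_\alpha 1_\alpha,\qquad \nu_\alpha=\pm1 .
\end{equation}
This is the Frobenius-Schur indicator. It is the sign of the $F$-symbol for three $\alpha$ lines fusing to $\alpha$, with the identity in both intermediate channels \cite{Kitaev}. We call $\alpha$ real, complex or pseudoreal when $\nu_\alpha$ is $1$, $0$ or $-1$.

\subsection{Open Sectors}\label{sec:open}

\subsubsection{Reflections}

Bending the $X$ strand of a state to the other side defines an antilinear map
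\begin{equation}\label{eq:Theta}
\Theta_X:\Hom(n,mX)\to\Hom(m,n\bar X),\qquad \Theta_X\psi=(\psi^\dagger\otimes1_{\bar X})(1_m\otimes r),
\end{equation}
which exchanges the left and right vacua.

\begin{lemma}\label{lem:reflection}
The map $\Theta_X:R_X\to R_{\bar X}$ is antiunitary and satisfies
\begin{equation}\label{eq:swap}
\Theta_X\,L(v,w)=L(w,v)\,\Theta_X .
\end{equation}
If $\bar X=X$, then $\Theta_X^2\psi=(1_m\otimes\zeta)\psi$ with $\zeta=(r^\dagger\otimes1_X)(1_X\otimes r)$. In particular, $\Theta_\alpha^2=\nu_\alpha$ for self-conjugate $\alpha$.
\end{lemma}

\begin{proof}
The morphism $(\Theta_X\phi)^\dagger\,\Theta_X\psi$ is the right partial trace of $\phi\psi^\dagger$. Hence $\langle\Theta_X\phi,\Theta_X\psi\rangle=\tr(\phi\psi^\dagger)=\langle\psi,\phi\rangle$. The two spaces in \eqref{eq:Theta} have equal dimension, so $\Theta_X$ is antiunitary. Next,
\begin{align}
\Theta_XL(v,w)\psi&=(w^\dagger\otimes1_{\bar X})(1_a\otimes\psi^\dagger\otimes1_{\bar X})(v\otimes1_{X\bar X})(1_{v_+}\otimes r)\nonumber\\
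&=(w^\dagger\otimes1_{\bar X})(1_a\otimes\Theta_X\psi)\,v=L(w,v)\Theta_X\psi,
\end{align}
where we moved $v$ past $r$, which acts on different strands. Finally, for $\bar X=X$,
\begin{equation}
\Theta_X^2\psi=(1_m\otimes r^\dagger\otimes1_X)(\psi\otimes1_{XX})(1_n\otimes r)=(1_m\otimes\zeta)\psi . \qedhere
\end{equation}
\end{proof}

Conjugation by $\bigoplus_\alpha\Theta_\alpha$ therefore defines an antilinear automorphism $\sigma$ of $\Str$, commuting with the adjoint, such that
\begin{equation}\label{eq:sigma}
\sigma\big(L(v,w)\big)=L(w,v).
\end{equation}
Notice that $\sigma^2=1$ even though $\Theta_\alpha^2$ may be $-1$. This mismatch is the source of the doubling.

\subsubsection{Lassos}

We also need the action of a line on an operator. Suppose that $F$ may change the right vacuum but not the left one, so that it commutes with every $\Pi^L_m$. We place $F$ between a line $a$ and its reverse and define, for $u,w\in V_a$,
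\begin{equation}\label{eq:lasso}
\gamma_{uw}(F)=\sum_{v\in V_a}\kappa_v\,L(v,w)\,F\,L(v,u)^\dagger .
\end{equation}
The weighted sum over $v$ is the resolution of the identity that joins the two lines and detaches them from the left boundary. What remains is a single line that encircles $F$ and has both ends, $u$ and $w$, on the right boundary. For an unbroken group this is simply $gFg^{-1}$.

The weights are fixed by two completeness relations, which we verify in Appendix \ref{app:complete}:
\begin{align}
\sum_{z\in V_a}L(v,z)^\dagger L(v',z)&=\delta_{vv'}\,\kappa_v^{-1}\,\Pi^L_{v_-},\label{eq:comp1}\\
\sum_{v\in V_a}\kappa_v\,L(v,w)L(v,u)^\dagger&=\delta_{uw}\,\Pi^R_{u_+}.\label{eq:comp2}
\end{align}
The second says that an empty lasso can be retracted to the right boundary. From the definition and \eqref{eq:comp1} we obtain, for $F$ and $G$ commuting with the $\Pi^L_m$,
\begin{equation}\label{eq:lassoprops}
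\gamma_{uw}(F)^\dagger=\gamma_{wu}(F^\dagger),\qquad \gamma_{uw}(FG)=\sum_{z\in V_a}\gamma_{zw}(F)\,\gamma_{uz}(G).
\end{equation}

\subsection{Kramers Doubling in Massive QFTs}\label{sec:massive}

\subsubsection{Symmetry and Locality}\label{sec:assumptions}

We now state what we assume about the QFT. Let $W=\{x\in\R^2: x^1\geq|x^0|\}$ be the right wedge.

\begin{enumerate}
\item[(A1)] \emph{Symmetry and positive energy.} The Hilbert space $\cH=\bigoplus_{m,n}\cH_{m,n}$ is a representation of $\Str$ that respects adjoints. By \eqref{eq:Str},
\begin{equation}\label{eq:decomp}
\cH=\bigoplus_\alpha R_\alpha\otimes\cK_\alpha
\end{equation}
for some Hilbert spaces $\cK_\alpha$. The translations $U(x)=e^{i(Hx^0-Px^1)}$ commute with $\Str$ and obey $H\geq|P|$. The vacua form the identity multiplet: $\Omega_m=1_m\otimes\omega$ for a translation invariant unit vector $\omega\in\cK_\one$. We write $\Omega=\sum_m\Omega_m$.

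\item[(A2)] \emph{Wedge locality.} There is a von Neumann algebra $\cF$ on $\cH$ that commutes with the $\Pi^L_m$ and satisfies $U(x)\cF U(x)^\dagger\subset\cF$ for $x\in W$. The vector $\Omega$ is cyclic and separating for $\cF$. That is, $\cF\Omega$ is dense, and $F\Omega=0$ implies $F=0$.

\item[(A3)] \emph{Lines preserve locality.} If $F\in\cF$, then $\gamma_{uw}(F)\in\cF$ for all $a$ and all $u,w\in V_a$.
\end{enumerate}

Assumption (A1) is the framework of \cite{CGH,CHO}. In (A2), $\cF$ is the algebra of all operators supported in $W$. It includes the operators at the ends of lines running to $+\infty$, which create solitons and change only the right vacuum. Cyclicity is the Reeh-Schlieder property. The separating property follows from the Reeh-Schlieder property of the left wedge, since operators in opposite wedges commute. Localization in wedges is the usual starting point for the theory of soliton sectors \cite{Frohlich,Schlingemann,Muger}. Finally, (A3) expresses that the lines are topological: a lasso can be drawn tight around the wedge, and the result is again supported there.

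We take these three properties as the definition of a relativistic theory with symmetry $\cC$ in the phase $\cM$. We do not assume integrability, parity, time reversal or asymptotic completeness. Nor do we assume a CPT operator with prescribed action on the lines. It will be constructed.

For $\mu>0$, let $\cK_\alpha(\mu)\subset\cK_\alpha$ be the eigenspace of $H^2-P^2$ with eigenvalue $\mu^2$. It describes the stable particles and solitons of mass $\mu$. On this space $(H,P)=\mu(\cosh\theta,\sinh\theta)$, which defines the rapidity operator $\theta$. We will see that
\begin{equation}\label{eq:shell}
\cK_\alpha(\mu)\cong L^2(\R,d\theta)\otimes\C^{\,q_\alpha(\mu)} ,
\end{equation}
so that $q_\alpha(\mu)$ counts the multiplets of type $\alpha$ at each momentum.

\subsubsection{The Doubling Theorem}

We need two results about operator algebras.

\begin{itemize}
\item \emph{Tomita-Takesaki} \cite{Takesaki}. If $\Omega$ is cyclic and separating for $\cF$, the antilinear map $F\Omega\mapsto F^\dagger\Omega$ is closable. Its closure has the polar decomposition $S=J\Delta^{1/2}$, where $\Delta$ is positive and injective, $J$ is antiunitary, $J^2=1$, and $J\Delta^{it}=\Delta^{it}J$ for real $t$.

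\item \emph{Borchers} \cite{Borchers,Florig}. Suppose in addition that $U(x)\Omega=\Omega$ for all $x$, that $H\geq|P|$, and that $U(x)\cF U(x)^\dagger\subset\cF$ for $x\in W$. Then
\begin{equation}\label{eq:borchers}
JU(x)J=U(-x),\qquad \Delta^{it}U(x)\Delta^{-it}=U(B_tx),
\end{equation}
where $B_t$ is the boost of rapidity $-2\pi t$.
\end{itemize}

Neither result requires the vacuum to be unique.

\begin{theorem}\label{thm:doubling}
Assume \textup{(A1)--(A3)}. There are antiunitary maps $J_\alpha:\cK_\alpha\to\cK_{\bar\alpha}$ that intertwine $H$ and $P$, and $J_\alpha^2=\nu_\alpha$ whenever $\bar\alpha=\alpha$. For every $\mu>0$, the isomorphism \eqref{eq:shell} holds with $q_{\bar\alpha}(\mu)=q_\alpha(\mu)$. If $\nu_\alpha=-1$ and $q_\alpha(\mu)$ is finite, then $q_\alpha(\mu)$ is even.
\end{theorem}

\begin{proof}
\emph{Step 1: Lassos on the vacuum.} By \eqref{eq:L}, $L(v,u)\Omega_n=\delta_{vu}\,\delta_{n,u_-}\Omega_{u_+}$. The vacua span a subrepresentation and $\|\Omega_m\|^2=d_m$, so taking the adjoint gives
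\begin{equation}
L(v,u)^\dagger\,\Omega=\delta_{vu}\,\kappa_u^{-1}\,\Omega_{u_-}.
\end{equation}
Substituting in \eqref{eq:lasso}, we find for $F\in\cF$
\begin{equation}\label{eq:lassovac}
\gamma_{uw}(F)\,\Omega=L(u,w)F\,\Omega_{u_-}=L(u,w)F\,\Omega .
\end{equation}
The last equality holds because $F$ preserves the left vacuum and $L(u,w)=L(u,w)\Pi^L_{u_-}$.

\emph{Step 2: The modular conjugation reflects lines.} By (A3), $\gamma_{uw}(F)\Omega$ lies in $\cF\Omega$, where $S$ is given by the adjoint. Using \eqref{eq:lassovac} twice and \eqref{eq:lassoprops} once,
\begin{equation}
S\,L(u,w)F\Omega=\gamma_{uw}(F)^\dagger\Omega=\gamma_{wu}(F^\dagger)\Omega=L(w,u)\,S\,F\Omega .
\end{equation}
Since $\cF\Omega$ is a core for $S$ and the strip operators are bounded, every $h\in\Str$ preserves the domain of $S$, and $Sh=\sigma(h)S$ there. For unitary $h$ we can apply this to both $h$ and $h^\dagger$, which gives an equality of closed operators,
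\begin{equation}
S=\sigma(h)\,S\,h^\dagger=\big(\sigma(h)Jh^\dagger\big)\big(h\Delta^{1/2}h^\dagger\big).
\end{equation}
The polar decomposition is unique, and unitaries span $\Str$. Therefore
\begin{equation}\label{eq:Jh}
Jh=\sigma(h)J,\qquad \Delta^{it}h=h\Delta^{it}\qquad\text{for all } h\in\Str .
\end{equation}

\emph{Step 3: Separating the sign.} The map $\sigma$ sends the block $\End(R_\alpha)$ to $\End(R_{\bar\alpha})$ by conjugation with $\Theta_\alpha$. By \eqref{eq:Jh}, $J$ then maps $R_\alpha\otimes\cK_\alpha$ onto $R_{\bar\alpha}\otimes\cK_{\bar\alpha}$. Let $c$ be any antiunitary operator on $\cK_{\bar\alpha}$. The composite $(\Theta_\alpha^{-1}\otimes c)J$ is unitary and intertwines $\End(R_\alpha)\otimes1$, so it acts on the second factor only. Thus
\begin{equation}
J\big|_{R_\alpha\otimes\cK_\alpha}=\Theta_\alpha\otimes J_\alpha
\end{equation}
with $J_\alpha$ antiunitary. When $\bar\alpha=\alpha$, the identity $J^2=1$ and Lemma \ref{lem:reflection} give $J_\alpha^2=\nu_\alpha$. Because $J$ is antilinear, the first equation in \eqref{eq:borchers} says that $J$ commutes with $H$ and $P$. Hence $J_\alpha$ intertwines them, and maps $\cK_\alpha(\mu)$ onto $\cK_{\bar\alpha}(\mu)$.

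\emph{Step 4: Counting multiplets.} By \eqref{eq:Jh}, $\Delta^{it}$ acts on each $\cK_\alpha$. By \eqref{eq:borchers}, it preserves $\cK_\alpha(\mu)$ and shifts $\theta$ by a nonzero multiple of $t$. The Stone-von Neumann theorem then gives \eqref{eq:shell}, with $\theta$ acting by multiplication and $\Delta^{it}$ by shifts on the first factor. The number $q_\alpha(\mu)$ is the spectral multiplicity of $\theta$. It equals $q_{\bar\alpha}(\mu)$ because $J_\alpha$ intertwines $\theta$.

Now let $\bar\alpha=\alpha$ and $q=q_\alpha(\mu)<\infty$. Both $J_\alpha$ and pointwise complex conjugation commute with $\theta$ and with the shifts. Their product is linear and commutes with an irreducible set of operators on $L^2(\R)$. Hence
\begin{equation}
(J_\alpha f)(\theta)=T\,\overline{f(\theta)}
\end{equation}
for a constant unitary $q\times q$ matrix $T$. The condition $J_\alpha^2=\nu_\alpha$ becomes $T\overline T=\nu_\alpha$. Taking determinants, $\nu_\alpha^{\,q}=|\det T|^2=1$. For $\nu_\alpha=-1$, $q$ is even.
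\end{proof}

Physically, $J$ is the CPT operator. It exchanges $\cH_{m,n}$ with $\cH_{n,m}$, and its square is $+1$ on every state. The minus sign required for Kramers' argument appears only after the action on the multiplet has been factored out. It cannot be seen from the strip algebra alone, for which a single copy of $R_\alpha$ is a perfectly good representation.

\subsubsection{Optimality}

One may wonder whether a more careful use of locality would reveal further degeneracies. Within our assumptions it does not.

\begin{theorem}\label{thm:converse}
Fix any $\cC$ and $\cM$. Let $q_\alpha(\mu)$ be non-negative integers, nonzero for finitely many pairs $(\alpha,\mu)$ with $\mu>0$, that satisfy \eqref{eq:main}. Then there is a model obeying \textup{(A1)--(A3)} whose one-particle multiplicities are exactly the $q_\alpha(\mu)$. Its only ground states are the $\Omega_m$, and it has a mass gap.
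\end{theorem}

\noindent The proof is an explicit construction, given in Appendix \ref{app:models}. The masses are arbitrary, so there are also no mass relations between distinct multiplets other than conjugation.

Let us be clear about the scope of this statement. The models are local with respect to wedges. We do not claim that they have observables in bounded regions, or that they are asymptotically complete. Theorem \ref{thm:converse} shows that any additional constraint must use input beyond (A1)--(A3). When $\cD=\Rep(G)$ for a finite group $G$, we will see in Section \ref{sec:groups} that free fields give fully local realizations.

\subsubsection{General Procedure}\label{sec:procedure}

The degeneracies of a massive theory with symmetry $\cC$ in the phase $\cM$ can now be found as follows.

\begin{enumerate}
\item Determine $\cD=\cC^*_\cM$ and the quiver of each simple $\alpha$, as in \cite{CHO}. The number of arrows is $\dim R_\alpha$.
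\item Compute $\nu_\alpha$ in $\cD$.
\item Read off the smallest degenerate set of states containing $\alpha$:
\begin{equation}
R_\alpha\quad(\nu_\alpha=1),\qquad R_\alpha\oplus R_{\bar\alpha}\quad(\nu_\alpha=0),\qquad R_\alpha\oplus R_\alpha\quad(\nu_\alpha=-1).
\end{equation}
\item Check whether the real and complex multiplets suffice to connect all the vacua. If they do not, then every theory in this phase without one-form symmetry contains a doubled stable multiplet.
\end{enumerate}

The last step uses the connectivity condition of \cite{QCD}, which rests on the decay of soliton states into stable excitations. We use that condition only to assert that a multiplet is present. Theorem \ref{thm:doubling} is independent of it.

\section{Kramers Doubling in RG Flows}\label{sec:examples}

We now turn to examples. In the first two subsections the symmetry is fully broken, so $\cD=\cC$ and the indicators are those of the lines themselves. The results are collected in Table \ref{tab:summary}. The Fibonacci line is real, so the triplet of a soliton, an antisoliton and a particle found in \cite{CGH} is not enlarged.

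\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Fully broken symmetry & $\alpha$ & $\nu_\alpha$ & $\dim R_\alpha$ & Minimal degeneracy\\
\hline
Fibonacci & $W$ & $+1$ & $3$ & $3$\\
Tambara-Yamagami, $\epsilon=+1$ & $N$ & $+1$ & $2|A|$ & $2|A|$\\
Tambara-Yamagami, $\epsilon=-1$ & $N$ & $-1$ & $2|A|$ & $4|A|$\\
Lines of $M_{k+2}$ preserved by $\phi_{1,3}$ & $j=\frac12$ & $+1$ & $2k$ & $2k$\\
Verlinde lines of $SU(2)_k$ & $j=\frac12$ & $-1$ & $2k$ & $4k$\\
$\Rep(SL(2,5))$ & $\mathbf 2$ & $-1$ & $16$ & $32$\\
\hline
\end{tabular}
\caption{The fourth column is the degeneracy required by the strip algebra. The last column is the degeneracy required by Theorem \ref{thm:doubling}.}\label{tab:summary}
\end{table}

\subsection{Tambara-Yamagami Symmetry}

A Tambara-Yamagami category has invertible lines forming an abelian group $A$, and a duality line with $N\otimes N=\sum_{g\in A}g$. It is specified by a symmetric non-degenerate bicharacter $\chi$ and a sign $\epsilon$ \cite{TY}. The $F$-symbol for three duality lines is the matrix $\epsilon|A|^{-1/2}\chi(g,h)^{-1}$, so
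\begin{equation}
\nu_N=\epsilon .
\end{equation}
The fully broken phase has $|A|+1$ vacua. The quiver of $N$ joins the vacuum $N$ to each of the others in both directions, and so has $2|A|$ arrows. No other multiplet joins $N$ to a different vacuum. By connectivity, a multiplet of type $N$ is stable. We conclude that for $\epsilon=-1$ the spectrum contains at least $4|A|$ solitons of equal mass.

For $A=\Z_2$ this is the example of Section \ref{sec:intro}. In \cite{CGH} the number of quartets \eqref{eq:quartet} was constrained only to be positive. We see that for $\epsilon=-1$ it must be even at each mass. Conversely, an odd number of degenerate quartets proves that $\epsilon=+1$. The spectrum therefore detects an $F$-symbol to which the fusion rules and quivers are blind.

\subsection{Minimal Models and WZW Models}

Next consider lines $j=0,\frac12,\dots,\frac k2$ with the fusion rules of $SU(2)_k$. In the fully broken phase the vacua carry the same labels. The quiver of $j$ has one arrow from $m$ to $n$ when $n-m\in\{-j,-j+1,\dots,j\}$ and $n+m\in\{j,j+1,\dots,k-j\}$. Hence
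\begin{equation}
\dim R_j=(2j+1)(k+1-2j),\qquad \dim R_{1/2}=2k .
\end{equation}
Multiplets with integer $j$ do not join integer vacua to half-integer ones, so some multiplet with half-integer $j$ must be stable.

These fusion rules occur in two familiar families of flows. The first is the minimal model $M_{k+2}$ deformed by $\phi_{1,3}$ with the sign that produces a gap. Its lines are all real. The spectrum is a single copy of $R_{1/2}$ \cite{Zam,CGH}, as Theorem \ref{thm:doubling} permits.

The second is the $SU(2)_k$ WZW model deformed by operators built from the currents $J^a$ and $\bar J^a$. Every such deformation commutes with the Verlinde lines, whose indicators are \cite{Bantay}
\begin{equation}
\nu_j=(-1)^{2j}.
\end{equation}
All the half-integer multiplets are therefore doubled. In any fully broken phase of this symmetry there is a half-integer $j$ and a mass at which at least
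\begin{equation}
2(2j+1)(k+1-2j)
\end{equation}
solitons are degenerate.

The asymptotically free deformation by $J^a\bar J^a$ is integrable and provides a check. It has $k+1$ vacua, and each pair of adjacent vacua is joined in each direction by an $SU(2)$ doublet of kinks \cite{ABL}. This is $4k$ states, or $q_{1/2}=2$, the smallest nonzero value allowed.

Now perturb this theory by small polynomials in the currents and their derivatives, chosen to break integrability and to break $SU(2)$ down to its center. The strip algebra would allow the $4k$ kinks to split into two sets of $2k$ with different masses. That would give $q_{1/2}=1$ at each mass, contradicting Theorem \ref{thm:doubling}. As long as the phase persists and the kinks are stable, all $4k$ remain exactly degenerate.

For even $k$ this does not follow from the known argument for invertible lines \cite{HKT,COSY}. That argument combines CPT with a $\Z_2$ that exchanges the vacua on the two sides of a kink. Here the only invertible line is free of anomalies and acts by $m\mapsto\frac k2-m$, which exchanges no adjacent pair of vacua.\footnote{The case $k=2$ is the bosonization of three Majorana fermions. There the duality line descends from an invertible chiral symmetry, of the fermionic type also considered in \cite{HKT}.}

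\subsection{Finite Groups and Their Gaugings}\label{sec:groups}

Finally, we compare with cases that can be understood by other means.

If a finite group $G$ is unbroken, then $\cD=\Rep(G)$ and $\nu_\alpha$ is the ordinary indicator. Theorem \ref{thm:doubling} reduces to Carruthers' theorem \cite{Carruthers}. If an anomalous $\Z_2$ is broken, its generator has indicator $-1$, and we recover the Kramers doublets of \cite{HKT,COSY}.

It is important that the indicator is computed in $\cD$ and not in $\cC$. Consider a non-anomalous $\Z_4$, generated by $g$, which is broken to $\Z_2$. None of its lines is pseudoreal. A kink multiplet $R_\alpha$ has one state in each of $\cH_{+,-}$ and $\cH_{-,+}$, and is labelled by the eigenvalue $g^2=\pm1$. The operator $g$ is the sum of $L(v,w)$ over the canonical junctions at both ends, so it commutes with $\Theta_\alpha$ by \eqref{eq:swap}. The antiunitary map $g\Theta_\alpha$ preserves a one-dimensional sector, and hence squares to $+1$. This gives $\nu_\alpha=g^2$. Kinks charged under the unbroken $\Z_2$ are doubled, in agreement with the domain wall symmetry algebra of \cite{HKT}.

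The doubling can also be compulsory when $\cC$ has no non-trivial invertible line. Take $\cC=\Rep(G)$, fully broken, with $G=SL(2,5)$ the binary icosahedral group. The representations on which the center acts non-trivially are all pseudoreal, and one of them is needed to connect the nine vacua. The quiver of the doublet is the affine $E_8$ diagram with arrows in both directions, so it has $16$ states and the minimal degeneracy is $32$. This is attained by gauging $G$ in a theory of four free real scalars of equal mass.

More generally, for $\cD=\Rep(G)$ the conditions \eqref{eq:main} say precisely that the representation of $G$ at each mass is the complexification of a real one. Free real scalars in these representations, followed by the appropriate gauging, then realize any allowed spectrum in a fully local QFT.

\appendix

\section{Completeness Relations}\label{app:complete}

Here we verify \eqref{eq:comp1} and \eqref{eq:comp2}. They express the familiar biunitarity of the $F$-symbols, and it suffices to check them on $R_X$.

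If $v_+\neq v'_+$, each term in \eqref{eq:comp1} vanishes. Otherwise, take $\phi\in\Hom(n,v_-X)$ and $\psi\in\Hom(n,v'_-X)$. Cyclicity of the trace and completeness of the junctions $z$ give
\begin{align}
\sum_z\big\langle L(v,z)\phi,\,L(v',z)\psi\big\rangle
&=\tr\big[(1_a\otimes\phi^\dagger)(vv'^\dagger\otimes1_X)(1_a\otimes\psi)\big]\nonumber\\
&=\tr\big[\phi^\dagger\big(\tr_a(vv'^\dagger)\otimes1_X\big)\psi\big],
\end{align}
where $\tr_a$ is the left partial trace. The morphism $\tr_a(vv'^\dagger)$ runs between simple objects, so it vanishes unless $v_-=v'_-$, in which case it is a multiple of the identity. Its trace is $\tr(v'^\dagger v)=\delta_{vv'}d_{v_+}$, so the multiple is $\delta_{vv'}\kappa_v^{-1}$. Matrix elements between different right vacua vanish term by term. This proves \eqref{eq:comp1}.

Now fix vacua $m'$ and $n$. The operators $\kappa_v^{1/2}L(v,z)$ with $v_+=m'$ and $z_-=n$ are the blocks of a map
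\begin{equation}
Z:\bigoplus_{v:\,v_+=m'}\Hom(n,v_-X)\longrightarrow\bigoplus_{z:\,z_-=n}\Hom(z_+,m'X).
\end{equation}
By \eqref{eq:comp1}, $Z^\dagger Z=1$. The source has the dimension of $\Hom(n,\bar am'X)$ and the target has the dimension of $\Hom(an,m'X)$. These are equal, so $ZZ^\dagger=1$. Summing over $m'$ gives \eqref{eq:comp2} when $u_-=w_-=n$. When $u_-\neq w_-$, each term in \eqref{eq:comp2} vanishes.

\section{Models with a Prescribed Spectrum}\label{app:models}

In this appendix we prove Theorem \ref{thm:converse}. We use the operator-valued full Fock space of free probability \cite{Shlyakhtenko,KW}. The use of left and right fields on such a space to obtain wedge-local theories follows \cite{CL}. Our task is to include the fusion category symmetry and to check (A3).

\subsection{One-Particle Space}

Let $\mu_1,\dots,\mu_p$ be the masses that occur, and set $X_i=\bigoplus_\alpha q_\alpha(\mu_i)\,\alpha$. By \eqref{eq:main}, $X_i$ is a sum of real simple objects and of pairs $Y\oplus\bar Y$. For pseudoreal $Y$, the object $\bar Y$ is a second copy of $Y$. On a real summand the standard pair has $r'=r$. On $Y\oplus\bar Y$ we use $r_Y+r'_Y$ for both members of the standard pair. Adding these, we get $\bar X_i=X_i$ with $r'=r$. By \eqref{eq:zigzag} and Lemma \ref{lem:reflection},
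\begin{equation}\label{eq:realX}
\Theta_{X_i}^2=1 .
\end{equation}
This is the only place where \eqref{eq:main} is used.

The one-particle space is
\begin{equation}
\mathfrak h=\bigoplus_i R_{X_i}\otimes L^2(\R,d\theta),
\end{equation}
with $U(x)$ acting on the $i$th summand as multiplication by $\exp[i\mu_i(x^0\cosh\theta-x^1\sinh\theta)]$. On $L^2(\R)$ define $(s_0f)(\theta)=\overline{f(\theta-i\pi)}$, with domain the Hardy space of the strip $-\pi<\operatorname{Im}\theta<0$. This is the usual wedge operator of a scalar particle. Both $s_0$ and its adjoint are closed, densely defined, antilinear involutions. For $x\in W$, the multiplier above is analytic and bounded in the strip, and is conjugated by $\theta\to\theta-i\pi$. Hence $U(x)$ preserves the domain of $s_0$ and commutes with $s_0$.

Set $s=\bigoplus_i\Theta_{X_i}\otimes s_0$. By \eqref{eq:swap} and \eqref{eq:realX}, on $\dom s$ we have
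\begin{equation}\label{eq:sprops}
s^2=1,\qquad sL(u,w)=L(w,u)s,\qquad s\,\Pi^{L}_m=\Pi^{R}_m\,s,\qquad sU(x)=U(x)s\quad(x\in W).
\end{equation}
Its adjoint $s^\dagger$ is also an involution, and is defined by $\langle s^\dagger\eta,\xi\rangle=\langle s\xi,\eta\rangle$.

\subsection{Fock Space}

Define
\begin{equation}
\cH=\bigoplus_{\ell\geq0}\cH^{(\ell)},\qquad \cH^{(0)}=R_\one,\qquad \cH^{(\ell)}=\bigoplus_{i_1,\dots,i_\ell}R_{X_{i_1}\cdots X_{i_\ell}}\otimes L^2(\R^\ell),
\end{equation}
with $\Omega_m=1_m\in\cH^{(0)}$. The strip algebra acts by \eqref{eq:L}, and translations act with the total energy and momentum. Then (A1) holds, and the gap is the smallest $\mu_i$. For $\ell\geq2$ the invariant mass is a non-constant analytic function of the rapidities, so it has no eigenvectors. The one-particle spectrum is therefore that of $\cH^{(1)}=\mathfrak h$, as required.

States can be concatenated. For $\psi\in\Hom(n,mX)$ and $\chi\in\Hom(l,nY)$, let
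\begin{equation}
\psi\cdot\chi=(\psi\otimes1_Y)\chi\in\Hom(l,mXY).
\end{equation}
We set the product to zero when the adjacent vacua differ, and take the tensor product of the rapidity wavefunctions. This product is associative, with $\Omega_m\cdot\psi=\Pi^L_m\psi$ and $\psi\cdot\Omega_n=\Pi^R_n\psi$. By semisimplicity, products of $\ell$ vectors in $\mathfrak h$ span a dense subspace of $\cH^{(\ell)}$. For factors of definite particle number,
\begin{align}
\langle\psi\cdot\chi,\,\psi'\cdot\chi'\rangle&=\sum_n d_n^{-1}\,\langle\psi,\Pi^R_n\psi'\rangle\,\langle\chi,\Pi^L_n\chi'\rangle,\label{eq:inner}\\
L(v,w)(\psi\cdot\chi)&=\sum_{z\in V_a}L(v,z)\psi\cdot L(z,w)\chi .\label{eq:coproduct}
\end{align}
The first follows from $\psi^\dagger\psi'=d_n^{-1}\langle\psi,\psi'\rangle1_n$ for $\psi,\psi'\in\Hom(n,mX)$. The second follows by inserting $\sum_zzz^\dagger=1_{an}$ in \eqref{eq:L}.

\subsection{Wedge Locality}

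For $\xi,\eta\in\mathfrak h$ define creation operators
\begin{equation}
c_R^\dagger(\xi)\Psi=\Psi\cdot\xi,\qquad c_L^\dagger(\eta)\Psi=\eta\cdot\Psi .
\end{equation}
They are bounded by \eqref{eq:inner}. Their adjoints $c_R(\xi)$ and $c_L(\eta)$ annihilate $\cH^{(0)}$, and otherwise remove the last and the first particle respectively. For $\xi\in\dom s$ and $\eta\in\dom s^\dagger$, the fields are
\begin{equation}
\Phi_R(\xi)=c_R^\dagger(\xi)+c_R(s\xi),\qquad \Phi_L(\eta)=c_L^\dagger(\eta)+c_L(s^\dagger\eta).
\end{equation}
They satisfy $\Phi_R(\xi)^\dagger=\Phi_R(s\xi)$ and $\Phi_L(\eta)^\dagger=\Phi_L(s^\dagger\eta)$. Let $\cF$ be the von Neumann algebra generated by the $\Phi_R(\xi)$ and $\Pi^R_n$. Let $\cF_L$ be generated by the $\Phi_L(\eta)$ and $\Pi^L_m$.

We claim that $\cF$ and $\cF_L$ commute. The right fields preserve the left vacuum and vice versa, so only the fields need to be checked. By associativity $[c_L^\dagger,c_R^\dagger]=0$, and hence $[c_L,c_R]=0$. The mixed commutators preserve particle number. They vanish on $\cH^{(\ell)}$ for $\ell\geq1$, because removing the first particle commutes with appending a last one. On $\cH^{(0)}$,
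\begin{align}
\big\langle\Omega_n,[\Phi_L(\eta),\Phi_R(\xi)]\,\Omega_m\big\rangle
&=\langle\Pi^R_ns^\dagger\eta,\,\Pi^L_m\xi\rangle-\langle\Pi^L_ns\xi,\,\Pi^R_m\eta\rangle\nonumber\\
&=\langle s^\dagger\eta,\,\Pi^R_n\Pi^L_m\xi\rangle-\langle s\,\Pi^R_n\Pi^L_m\xi,\,\eta\rangle=0,
\end{align}
where we used \eqref{eq:sprops}. This proves the claim.

The vectors $\Pi^R_n\Omega$ span $\cH^{(0)}$. Moreover, $\Phi_R(\xi_\ell)\cdots\Phi_R(\xi_1)\Omega$ is the concatenation of $\xi_1,\dots,\xi_\ell$ plus terms with fewer particles. Since $\dom s$ is dense, induction on $\ell$ shows that $\Omega$ is cyclic for $\cF$. In the same way it is cyclic for $\cF_L$, and therefore separating for $\cF$. Finally, for $x\in W$, \eqref{eq:sprops} gives $U(x)\Phi_R(\xi)U(x)^\dagger=\Phi_R(U(x)\xi)$. This establishes (A2).

\subsection{Invariance under Lassos}

Equation \eqref{eq:coproduct} says that $L(v,w)\,c_R^\dagger(\xi)=\sum_zc_R^\dagger(L(z,w)\xi)\,L(v,z)$. Inserting this in \eqref{eq:lasso} and using \eqref{eq:comp2},
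\begin{equation}
\gamma_{uw}\big(c_R^\dagger(\xi)\big)=c_R^\dagger\big(L(u,w)\xi\big)\,\Pi^R_{u_+}=c_R^\dagger\big(L(u,w)\xi\big).
\end{equation}
The projector can be dropped because $L(u,w)\xi$ has left vacuum $u_+$. By \eqref{eq:lassoprops} and \eqref{eq:sprops},
\begin{equation}
\gamma_{uw}\big(c_R(s\xi)\big)=c_R\big(L(w,u)s\xi\big)=c_R\big(sL(u,w)\xi\big).
\end{equation}
Together with \eqref{eq:comp2}, these give the action on the generators of $\cF$:
\begin{equation}
\gamma_{uw}\big(\Phi_R(\xi)\big)=\Phi_R\big(L(u,w)\xi\big),\qquad \gamma_{uw}(\Pi^R_n)=\delta_{uw}\,\delta_{n,u_-}\Pi^R_{u_+}.
\end{equation}
By the product rule in \eqref{eq:lassoprops}, lassos preserve the algebra of polynomials in the generators. They are finite sums of products with bounded operators, hence weakly continuous, and so they preserve its closure $\cF$. This establishes (A3) and completes the proof of Theorem \ref{thm:converse}.

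\end{document}
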